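\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\vs}[1]{\langle #1 \rangle}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A Short Proof of the Sharpness of Macaulay's Bound for Iterated Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliahou and Mazumdar showed that every sequence of positive integers satisfying Macaulay's growth conditions is the sequence of sizes of the iterated sumsets $hA$ of some subset $A$ of an abelian semigroup. We give a short, self-contained proof that uses no commutative algebra. The semigroup law is explicit: add two polynomials with nonnegative integer coefficients, then discard the largest powers of $x$, one at a time, until the result falls below a threshold.
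\end{abstract}

\section{Introduction}

For a nonempty finite subset $A$ of an abelian semigroup $(G,+)$, write $hA$ for the set of sums of $h$ elements of $A$, with the usual convention $|0A|=1$. The function $h \mapsto |hA|$ is eventually polynomial, by a theorem of Khovanskii~\cite{K}. A constraint valid for every $h \ge 1$ was deduced by Eliahou and Mazumdar~\cite{EM1} from Macaulay's theorem on Hilbert functions~\cite{M}. It reads
$$
|(h+1)A| \le |hA|^{\vs{h}},
$$
where $a \mapsto a^{\vs{h}}$ is the operation recalled in Section~\ref{sec background}. The same authors then showed that there is no other constraint.

\begin{theorem}[{\cite[Theorem 4.12]{EM2}}]\label{thm main}
Let $d_0,d_1,d_2,\dots$ be positive integers with $d_0=1$ and $d_{h+1} \le d_h^{\vs{h}}$ for all $h \ge 1$. Then some abelian semigroup $G$ has a subset $A$ with $|hA|=d_h$ for all $h \ge 0$.
\end{theorem}

The proof in~\cite{EM2} is the only earlier one we know of. It takes a lexideal from the converse part of Macaulay's theorem and deforms it into a binomial ideal. The Hilbert function is controlled by Buchberger's criterion and passage to initial ideals, and the monomials of the quotient ring by the Eliahou--Kervaire factorization in stable ideals~\cite{EK}.

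We prove Theorem~\ref{thm main} without any of these tools. Two ideas are retained from~\cite{EM2}: the use of lexsegments, and the rule that reduces a monomial by giving up its largest variable. What is new is the observation, Lemma~\ref{lem trim}, that this rule can be shown to respect addition by a direct argument of a few lines. Each sumset $hA$ then \emph{is} a lexsegment, and it only remains to count its elements. Nothing is quoted in the proof beyond the definition of $a^{\vs{h}}$.

\smallskip
Section~\ref{sec background} fixes notation and carries out the count. Section~\ref{sec main} proves the key lemma and the theorem. Section~\ref{sec conclusion} compares the construction with that of~\cite{EM2}.

\section{Background}\label{sec background}

\subsection{Binomial representation}

Given integers $a,h \ge 1$, the \emph{$h$-binomial representation} of $a$ is its unique expression as $a=\sum_{j=1}^h \binom{a_j}{j}$ with $0 \le a_1 < \dots < a_h$. By definition,
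$$
a^{\vs{h}}=\sum_{j=1}^h \binom{a_j+1}{j+1}.
$$

\subsection{Lexsegments}

Let $P=\N[x]$ be the additive monoid of polynomials with coefficients in $\N=\{0,1,2,\dots\}$. Write $f<g$ if $g-f$ has positive leading coefficient. This is a total order, compatible with addition, with least element $0$.

Each $f \in P$ is a sum of powers of $x$ in exactly one way. We call these powers, counted with repetition, the \emph{parts} of $f$. Thus $2x^3+1$ has the three parts $x^3,x^3,1$. Set
$$
B=\{b_0,b_1,b_2,b_3,\dots\}=\{0,1,x,x^2,\dots\},
$$
listed in increasing order. Then $hB$ is the set of polynomials with at most $h$ parts.

\begin{notation}
For $h \in \N$ and $t \in P$, let $C_h(t)=\{f \in hB \mid f<t\}$.
\end{notation}

The next lemma is the classical count of a lexsegment, see~\cite{M} or~\cite[Section~4.2]{BH}. We include its proof.

\begin{lemma}\label{lem count}
For all integers $a,h \ge 1$, there is a nonzero $t \in hB$ such that
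$$
|C_h(t)|=a \quad \text{and} \quad |C_{h+1}(t)|=a^{\vs{h}}.
$$
\end{lemma}

\begin{proof}
Each $t \in hB$ is uniquely of the form $b_{c_1}+\dots+b_{c_h}$ with $0 \le c_1 \le \dots \le c_h$, and two such sums compare as their last differing summands do. So the elements of $C_h(t)$ are obtained, once each, by choosing $j$ and replacing $c_1,\dots,c_j$ by any nondecreasing sequence of length $j$ in $\{0,\dots,c_j-1\}$. Hence
\begin{equation}\label{rank}
|C_h(t)|=\sum_{j=1}^h \binom{c_j+j-1}{j}.
\end{equation}
Take $c_j=a_j-j+1$, with the $a_j$ from the $h$-binomial representation of $a$. Then $|C_h(t)|=a$, and in particular $t \ne 0$. As an element of $(h+1)B$, the same $t$ has the indices $0,c_1,\dots,c_h$, so~\eqref{rank} gives $|C_{h+1}(t)|=\sum_{j=1}^h \binom{c_j+j}{j+1}=a^{\vs{h}}$.
\end{proof}

\section{Main Result}\label{sec main}

\subsection{Trimming}

\begin{definition}
Let $f,t \in P$ with $t>0$. Starting from $f$, remove one largest part at a time, for as long as the current polynomial is at least $t$. We denote the result by $\rho_t(f)$.
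\end{definition}

The process stops because $0<t$. It never increases the number of parts, it ends below $t$, and it fixes every $f<t$. Therefore
\begin{equation}\label{image}
\rho_t(hB)=C_h(t).
\end{equation}

\begin{lemma}\label{lem trim}
If $0<s \le t$ in $P$, then $\rho_s(\rho_t(f)+g)=\rho_s(f+g)$ for all $f,g \in P$.
\end{lemma}

\begin{proof}
It suffices to treat a single step of $\rho_t$. So let $f \ge t$, and let $m$ be a largest part of $f$. We show that
$$
\rho_s(f+g)=\rho_s(f-m+g)
$$
by induction on the number of parts of $g$.

If no part of $g$ exceeds $m$, then $m$ is a largest part of $f+g$. As $f+g \ge s$, the first step of $\rho_s$ turns $f+g$ into $f-m+g$, and we are done.

Otherwise, a largest part $m'>m$ of $g$ is a largest part of both $f+g$ and $f-m+g$. Both polynomials are at least $f-m+m'>f \ge s$. So the first step of $\rho_s$ removes $m'$ from each of them, and the induction hypothesis for $g-m'$ applies.
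\end{proof}

\subsection{Sharp realization}

\begin{proof}[Proof of Theorem~\ref{thm main}]
For $h \ge 1$, let $t_h \in hB$ be given by Lemma~\ref{lem count} with $a=d_h$, and set $t_0=t_1$. Then $|C_h(t_h)|=d_h$ for all $h \ge 0$. Moreover,
$$
t_0 \ge t_1 \ge t_2 \ge \cdots.
$$
Indeed, if $t_h<t_{h+1}$ for some $h \ge 1$, then $C_{h+1}(t_{h+1})$ contains $C_{h+1}(t_h)$ and the further element $t_h$, whence $d_{h+1}>d_h^{\vs{h}}$, a contradiction.

Define $\pi \colon \N \times P \to \N \times P$ by $\pi(h,f)=(h,\rho_{t_h}(f))$. Let $G$ be the image of $\pi$, with the law
$$
u \oplus v=\pi(u+v).
$$
Since $t_{h+k} \le t_h$, Lemma~\ref{lem trim} gives $\pi(\pi(u)+v)=\pi(u+v)$ for all $u=(h,f)$ and $v=(k,g)$ in $\N \times P$. Using this twice, we get
$$
\pi(u) \oplus \pi(v)=\pi(u+v).
$$
Thus $(G,\oplus)$ is a homomorphic image of $(\N \times P,+)$, and so it is an abelian monoid. Let $A=\pi(\{1\} \times B)$. By~\eqref{image},
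$$
hA=\pi(\{h\} \times hB)=\{h\} \times C_h(t_h),
$$
and therefore $|hA|=d_h$ for all $h \ge 0$.
\end{proof}

\begin{example}
Consider a sequence starting with $1,5,13,25,42,63$, as in the running example of~\cite{EM2}. Its thresholds are
$$
t_1=x^4, \quad t_2=x^3+x^2, \quad t_3=t_4=x^3+2x, \quad t_5=x^3+x+2.
$$
For instance, $13=\binom{3}{1}+\binom{5}{2}$ gives $t_2=b_3+b_4$. We have $A=\{1\} \times \{0,1,x,x^2,x^3\}$. Among the $15$ sums of two elements of $A$, only two need trimming:
$$
(1,x^3) \oplus (1,x^3)=(2,x^3), \qquad (1,x^3) \oplus (1,x^2)=(2,x^2).
$$
Both results already occur among the other sums, so $|2A|=13$.
\end{example}

\section{Concluding Remarks}\label{sec conclusion}

The following comments are not needed for the proof.

\smallskip
To recover the setting of~\cite{EM2}, put $n=d_1$ and let the variable $X_i$ of $S=K[X_1,\dots,X_n]$ correspond to $(1,b_{n-i}) \in \N \times P$. Monomials of degree $h$ then become pairs $(h,f)$, and those in the lexideal $L$ of~\cite{EM2} are the ones with $f \ge t_h$. Removing a largest part is the map $\varphi(u)=uX_n/X_{\min(u)}$ of~\cite{EM2}, where $\min(u)$ is the least index of a variable dividing $u$. So the monoid generated by $A$ is the one found by Eliahou and Mazumdar, and the simplification lies in how it is defined and why it works. The general device of defining a law through a map with $\pi(\pi(u)+v)=\pi(u+v)$ is also standard. It occurs for instance in the theory of path algebras~\cite{W,Mo}, where one merges two lists and keeps the $k$ smallest entries.

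\smallskip
The direct argument also avoids a step of~\cite{EM2} that needs an extra hypothesis. Proposition~4.11 of its arXiv version asserts that the binomials $u-\varphi(u)$ form a Gr\"obner basis for any finite set of monomials $u$ other than powers of $X_n$. But for $n=4$, the binomials $g_1=X_1X_2-X_2X_4$ and $g_2=X_2X_3-X_3X_4$ satisfy
$$
X_3g_1-(X_1-X_4)g_2=X_1X_3X_4-X_3X_4^2,
$$
and $X_1X_3X_4$ is divisible by neither $X_1X_2$ nor $X_2X_3$. The case actually used there, where $u$ runs over the minimal generators of $L$, is correct, and it follows from Section~\ref{sec main}. Indeed, the ideal $\hat{L}$ generated by these binomials lies in the kernel of the natural map from $S$ to the monoid algebra $K[G]$, so $\dim (S/\hat{L})_h \ge |hA|=\dim (S/L)_h$ for all $h$. The initial ideal of $\hat{L}$ contains $L$, and hence equals it.

\smallskip
Finally, trimming destroys cancellation in general. Our argument therefore says nothing about the problem, posed in~\cite{EM2}, of describing the sequences $(|hA|)_{h \ge 0}$ that occur in abelian groups. For recent work on extremal growth of sumsets in groups, see~\cite{HZ,H}.

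\end{document}
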